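\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ucircle}{\mathbb{S}^1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\gphi}[1]{g_{#1,\phi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Covariograms generated by valuations determine polygons]{Covariograms generated by valuations determine convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a nonzero valuation on the compact convex subsets of the plane which is translation invariant, monotone and even, and vanishes on points. The $\phi$-covariogram of a convex body $K$ is the function $x\mapsto\phi(K\cap(K+x))$. Averkov and Bianchi proved, by two separate arguments, that it determines every convex polygon up to translations and point reflections if $\phi$ is strictly monotone or is the width in a fixed direction. We give one short proof which covers both cases and all the remaining $\phi$. The polygon is recovered from the segments along which its $\phi$-covariogram fails to be locally a polynomial.
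\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a planar convex body and let $\phi$ be a valuation on the family $\cK^2$ of compact convex subsets of $\real^2$. The \emph{$\phi$-covariogram} of $K$ is defined by
\[
 \gphi{K}(x):=\phi\bigl(K\cap(K+x)\bigr),\qquad x\in\real^2 .
\]
When $\phi$ is the area, this is Matheron's covariogram. Following Averkov and Bianchi \cite{AB15}, we take $\phi$ in the class $\Phi^2$ of real-valued valuations that are translation invariant, even, monotone under inclusion and zero on singletons. This class contains the area, the perimeter in any norm and the width in any direction. For such $\phi$, translating $K$ or reflecting it in a point does not alter $\gphi{K}$, and one asks whether there is any other ambiguity.
\smallskip

\textbf{The $\phi$-covariogram problem.} \emph{Given $\phi$, must two convex bodies with the same $\phi$-covariogram differ by a translation or a point reflection?}
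\smallskip

We prove that they must, as soon as one of them is a polygon.

\begin{theorem}\label{main}
Let $\phi\in\Phi^2\setminus\{0\}$, let $P$ be a convex polygon and let $Q$ be a planar convex body. If $\gphi{Q}=\gphi{P}$, then $Q$ is a translate of $P$ or of $-P$.
\end{theorem}

Averkov and Bianchi obtained this conclusion when $\phi$ is strictly monotone \cite[Theorem~1.2]{AB15} and when $\phi$ is a width \cite[Theorem~1.3]{AB15}. They asked for which $\phi\in\Phi^2$ it holds \cite[Section~7, Question~(1)]{AB15}. Theorem~\ref{main} contains both results and answers that question. The perimeter in the maximum norm is an example of a valuation not covered before.

For the area, the case of polygons is due to Nagel \cite{Nagel}, and Bianchi \cite{B02} found a shorter proof. The case of all planar convex bodies was settled in \cite{B05,AB09}, and a solution in $\real^3$ has been given in the recent preprint \cite{LLSY}. None of these results is used here.

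The proofs in \cite{AB15} follow the two-step plan of \cite{B02}. First, the edge lengths and normal cones of $P$ are found, each up to a reflection. Then these reflections are shown to be compatible, through a study of maximal arcs of $\bd P\cap\bd Q$ that rests on a formula for the radial derivative of $\gphi{P}$. For the width, both steps require new and longer arguments.

Our proof needs no recovery of normal cones, no common arcs and no derivative formula. We consider the segments of a given direction along which $\gphi{P}$ is singular, and compute the support function of their union on a half-circle (Theorem~\ref{hull}). If $P$ has an edge in that direction and no second edge parallel to it, this gives $P$ at once. If the edges come in parallel pairs, it gives the mutual distances of finitely many labeled points on a line, and these determine $P$. The single choice of orientation on that line is the reflection in Theorem~\ref{main}.

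The use of singularities is not new for the area. Schmitt \cite{Schmitt} reconstructed a class of polygons, including the convex ones without parallel edges, from derivatives of the covariogram. Benassi and D'Ercole \cite{BD} gave an algorithm for all convex polygons. Bianchi \cite[Lemma~3.2]{B09} determined the singular set of the cross covariogram of two planar cones, and Lemma~\ref{upper} below uses the same observation as the first half of his proof. Lemma~\ref{parallel} comes from \cite[Lemma~3.1]{B02} and \cite[Claim~5.1.1]{AB15}, and we reprove it. What we add is Theorem~\ref{hull}, valid for every $\phi$, and the way in which $P$ is deduced from it.

Section~\ref{background} recalls the classical description of $\Phi^2$, which is the only nonelementary result that we quote. Section~\ref{singular} deals with the singular set, Section~\ref{retrieval} proves Theorem~\ref{main}, and Section~\ref{open} lists two questions that remain.

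\section{Notations and background material}\label{background}

\subsection{Convex geometry}
Our general reference is \cite{Schneider}. Convex bodies, and in particular convex polygons, have nonempty interior. For a nonempty bounded set $A$ we put $h(A,u):=\sup_{y\in A}\sprod{y}{u}$. For a convex body $K$ and a unit vector $u\in\ucircle$, the face $F(K,u)$ is the set of points of $K$ at which $\sprod{\cdot}{u}$ is largest. The difference body $DK:=K-K$ satisfies
\begin{equation}\label{diff}
 h(DK,u)=h(K,u)+h(K,-u),\qquad F(DK,u)=F(K,u)-F(K,-u).
\end{equation}
If $DK$ is a polygon, then so is $K$. Indeed, on each normal cone of $DK$ the convex functions $h(K,\cdot)$ and $h(-K,\cdot)$ have a linear sum, so both are linear there.

\subsection{The valuations in $\Phi^2$}
A valuation satisfies $\phi(\emptyset)=0$ and $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K,L,K\cup L\in\cK^2$. It is even if $\phi(-K)=\phi(K)$. For each $\phi\in\Phi^2$ there are a number $\alpha\ge0$ and a finite even Borel measure $\mu\ge0$ on $\ucircle$ such that
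\begin{equation}\label{repr}
 \phi(K)=\int_{\ucircle}h(K,u)\,d\mu(u)+\alpha\vol(K)
\end{equation}
for all nonempty $K\in\cK^2$, where $\vol$ is the area.

This follows from three classical facts, as also noted in \cite[Section~2]{AB15}. A monotone translation invariant valuation on $\cK^2$ is a sum $\phi_0+\phi_1+\phi_2$ of continuous translation invariant valuations, with $\phi_i$ homogeneous of degree $i$ \cite{M77}. The term $\phi_2$ is a multiple of the area \cite{Hadwiger}. If $\phi_1$ is monotone, it is the mixed area with a fixed compact convex set \cite[Theorem~1]{M90}, and hence the integral of $h(K,\cdot)$ against a nonnegative measure. In our case $\phi_0=0$. The terms $\phi_1(K)=\lim_{\lambda\to0^+}\phi(\lambda K)/\lambda$ and $\phi_2(K)=\lim_{\lambda\to\infty}\phi(\lambda K)/\lambda^2$ are monotone and even. Thus $\alpha\ge0$, and the measure can be replaced by its even part.

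From now on we fix $\phi\in\Phi^2\setminus\{0\}$ and a direction $z\in\ucircle$. If $\mu\ne0$ we choose $z\in\supp\mu$. If $\mu=0$, then $\alpha>0$ and $z$ is arbitrary. The following property replaces strict monotonicity.

\begin{lemma}\label{strict}
Let $L$ be a convex body and let $M\subset L$ be nonempty, compact and convex. If $h(M,\zeta)<h(L,\zeta)$ for some $\zeta\in\{z,-z\}$, then $\phi(M)<\phi(L)$.
\end{lemma}

\begin{proof}
The function $h(L,\cdot)-h(M,\cdot)$ is continuous, nonnegative and positive at $\zeta$. Its integral is therefore positive if $\mu\neq0$. Also $\vol(M)<\vol(L)$, because $M\ne L$. Now use \eqref{repr}.
\end{proof}

Taking for $M$ an interior point shows that $\phi$ is positive on convex bodies. Hence, for every convex body $K$,
\begin{equation}\label{support}
 \gphi{K}>0\ \text{ on }\intr DK,\qquad \gphi{K}=0\ \text{ outside }DK.
\end{equation}
In particular $\gphi{K}$ determines $DK$.

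\subsection{Moving half-planes}
We need a standard fact on small displacements of the sides of a polygon.

\begin{lemma}\label{stable}
Let $A$ and $B$ be given as intersections of finitely many closed half-planes, and let $L(x):=A\cap(B+x)$. Assume that $L(x_0)$ is a convex polygon, and that none of its points lies on three of the lines defining $A$ and $B+x_0$, counted with repetition. Then, for $x$ near $x_0$, the edges of $L(x)$ are carried by the lines corresponding to the edges of $L(x_0)$, in the same cyclic order, and $\phi(L(x))$ is a polynomial in $x$.
\end{lemma}

\begin{proof}
A defining line that meets $L(x_0)$ passes through a vertex, and each vertex already lies on two lines carrying edges. So every edge is carried by exactly one defining line, and the other lines miss $L(x_0)$. This situation persists under small translations of the lines. The vertices of $L(x)$ are then affine functions of $x$, and their normal cones do not depend on $x$. Thus the integral in \eqref{repr} is affine in $x$, and the area is a polynomial of degree at most two.
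\end{proof}

\section{Singularities of $\phi$-covariograms}\label{singular}

Let $P$ be a convex polygon and let $g:=\gphi{P}$. We call a point \emph{singular} if it has no neighborhood on which $g$ is a polynomial. The set $S$ of singular points is closed, and it contains $\bd DP$ by \eqref{support}. For $n\in\ucircle$, let $\Sigma_n$ be the union of all nondegenerate segments orthogonal to $n$ and contained in
\[
 S\cap\{x:\sprod{x}{n}\ge0\}.
\]
Note that $\Sigma_n$ depends only on $g$ and $n$.

\begin{theorem}\label{hull}
Let $n\in\ucircle\setminus\{z,-z\}$, and let $U$ be the open half-circle with endpoints $\pm z$ that contains $n$. Put $E^+:=F(P,n)$ and $E^-:=F(P,-n)$, and assume that $E^-$ is an edge. Then, for every $u\in U$,
\begin{equation}\label{hullformula}
 h(\Sigma_n,u)=
 \begin{cases}
  h(P-E^-,u)&\text{if $E^+$ is a vertex,}\\[2pt]
  \max\bigl\{h(P-E^-,u),\,h(E^+-P,u)\bigr\}&\text{if $E^+$ is an edge.}
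 \end{cases}
\end{equation}
\end{theorem}

The two inequalities in \eqref{hullformula} come from the next two lemmas. Throughout this section we call $\sprod{y}{n}$ the \emph{height} of $y$, and we call segments orthogonal to $n$ \emph{horizontal}. After a translation of $P$, the bottom edge $E^-$ has height $0$ and the top face $E^+$ has height $d>0$.

Let $X$ be the union of the finitely many segments $v-G$ and $G-v$, where $v$ is a vertex and $G$ is an edge of $P$. Thus $x\in X$ exactly when one of $P$ and $P+x$ has a vertex on the boundary of the other.

\begin{lemma}\label{upper}
We have $S\subset X$.
\end{lemma}

\begin{proof}
Let $x_0\notin X$. If $x_0\notin DP$, then $g$ vanishes near $x_0$. Otherwise $P\cap(P+x_0)$ is nonempty. It has interior points, since two polygons that merely touch do so at a vertex of one of them. A point of it on three edge lines of $P$ and $P+x_0$ would be a vertex of one polygon on the boundary of the other. Hence Lemma~\ref{stable} applies with $A=B=P$, and $x_0\notin S$.
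\end{proof}

\begin{lemma}\label{lower}
Under the assumptions of Theorem~\ref{hull}, let $u\in U\setminus\{n\}$ be such that $F(P,u)$ is a vertex $v$. Then $v-E^-\subset S$.
\end{lemma}

\begin{proof}
Let $t$ be the height of $v$. If $t=d$, then $v-E^-\subset F(DP,n)\subset S$. Assume $0\le t<d$. Since $S$ is closed, it suffices to show that $x_0\in S$ when $x_0\in v-E^-$ is not an endpoint and lies on none of the nonhorizontal segments forming $X$. This excludes only finitely many points. Now $x_0$ has height $t$, and $v$ is in the relative interior of $E^-+x_0$. As $t<d$, the set $K:=P\cap(P+x_0)$ has interior points near $v$.

We shall find a polynomial that agrees with $g$ just above $x_0$ and exceeds $g$ just below $x_0$. Among the half-planes that define $P$, one for each edge, retain those whose edge has a point higher than $t$, and call their intersection $A$. Likewise, retain those whose edge has a point lower than $d-t$, and call their intersection $B$. Then $A$ agrees with $P$ at heights $\ge t$, and $B$ agrees with $P$ at heights $\le d-t$. In particular, $A$ has no point higher than $d$, and $B$ has no point lower than $0$. We claim that $L(x):=A\cap(B+x)$ satisfies
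\begin{equation}\label{compare}
 P\cap(P+x)\subset L(x),\quad\text{with equality if }\sprod{x}{n}\ge t.
\end{equation}
The inclusion is clear. If $\sprod{x}{n}\ge t$ and $y\in L(x)$, then $t\le\sprod{x}{n}\le\sprod{y}{n}\le d$. So $y$ has height $\ge t$ and $y-x$ has height $\le d-t$, and both points belong to $P$.

Next we check that Lemma~\ref{stable} applies to $L(x_0)=K$. Suppose that $p\in K$ lies on three defining lines. Then $p$ is a vertex of one of $P$ and $P+x_0$, both edges at this vertex are retained, and $p$ lies on a retained edge of the other polygon. By the choice of $x_0$, this last edge is horizontal. Since $E^-$ is not retained in $A$ and $E^+$ is not retained in $B$, it is $E^-+x_0$ or $E^+$. In the first case $p$ is a vertex of $P$ at height $t$, and both of its edges rise from it. So $p$ is the only lowest point of $P$, although $E^-$ is an edge. In the second case $p-x_0$ is a vertex of $P$ at height $d-t$, and both of its edges descend from it. So $p-x_0$ is the only highest point of $P$, although $E^+$ is an edge in this case. Both cases are impossible, and therefore $q(x):=\phi(L(x))$ is a polynomial near $x_0$.

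Since $u\in U\setminus\{n\}$, we can write $u=\lambda\zeta+\kappa n$ with $\zeta\in\{z,-z\}$ and $\lambda,\kappa>0$. Every $y\in K\setminus\{v\}$ satisfies $\sprod{y-v}{u}<0$ and $\sprod{y-v}{n}\ge0$, hence $\sprod{y-v}{\zeta}<0$. Thus $F(K,\zeta)=\{v\}$. The two defining lines through $v$ are those of $E^-+x_0$ and of the edge $G$ of $P$ that rises from $v$. By Lemma~\ref{stable}, for $x$ near $x_0$ the face $F(L(x),\zeta)$ is the point $v(x)$ where the lines of $E^-+x$ and $G$ meet. If $\sprod{x}{n}<t$, then $v(x)$ lies on the prolongation of $G$ beyond $v$, hence outside $P$. It follows that
\[
 h\bigl(P\cap(P+x),\zeta\bigr)<h(L(x),\zeta),
\]
and Lemma~\ref{strict} gives $g(x)<q(x)$. On the other hand, $g(x)=q(x)$ if $\sprod{x}{n}\ge t$, by \eqref{compare}. A polynomial equal to $q$ on a half-disc is equal to $q$ everywhere, so $x_0$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hull}]
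By Lemma~\ref{upper}, a nondegenerate horizontal segment in $S$ is covered by the horizontal segments forming $X$, since the others meet it in finitely many points. These are the segments $\pm(v-E^-)$ and, if $E^+$ is an edge, $\pm(E^+-v)$. The segment $E^--v$ has nonnegative height only if $v\in E^-$, and then it lies in $P-E^-$. Similarly, $v-E^+$ has nonnegative height only if $v\in E^+$, and then it lies in $E^+-P$. So $\Sigma_n\subset P-E^-$ if $E^+$ is a vertex, and $\Sigma_n\subset(P-E^-)\cup(E^+-P)$ if $E^+$ is an edge. This proves ``$\le$'' in \eqref{hullformula}.

For all but finitely many $u\in U$, Lemma~\ref{lower} gives $F(P,u)-E^-\subset\Sigma_n$, and so $h(\Sigma_n,u)\ge h(P-E^-,u)$. By continuity this inequality holds on all of $U$. If $E^+$ is an edge, we apply the same inequality to $-P$, whose $\phi$-covariogram is $g$ and whose bottom edge is $-E^+$. This yields $h(\Sigma_n,u)\ge h(E^+-P,u)$.
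\end{proof}

\section{Retrieval of polygons}\label{retrieval}

The proof of Theorem~\ref{main} has two cases, one for each line of \eqref{hullformula}. We first check that the $\phi$-covariogram tells us which line applies.

\begin{lemma}\label{parallel}
Let $P$ be a convex polygon and let $n\ne\pm z$ be a unit normal to an edge of $DP$. Then $\phi$ and $\gphi{P}$ determine the smaller of the lengths of $F(P,n)$ and $F(P,-n)$.
\end{lemma}

\begin{proof}
Call this length $\ell$, let $x_0$ be the midpoint of $F(DP,n)$, and let $e$ be a unit vector orthogonal to $n$. By \eqref{diff}, the faces $F(P,n)$ and $F(P,-n)+x_0$ have the same midpoint. So $P\cap(P+x_0)$ is a segment of length $\ell$ parallel to $e$, and
\[
 \gphi{P}(x_0)=\frac{\ell}{2}\int_{\ucircle}|\sprod{e}{u}|\,d\mu(u).
\]
If $\mu\ne0$, the integral is positive, because $z\in\supp\mu$ and $\sprod{e}{z}\ne0$. If $\mu=0$, observe that $P\cap(P+x_0-\eps n)$ lies in a strip of width $\eps$ parallel to $e$. The lengths of its sections by the lines in this strip tend uniformly to $\ell$ as $\eps\to0^+$. Hence $\gphi{P}(x_0-\eps n)/\eps\to\alpha\ell$, where $\alpha>0$.
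\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{support} we have $DQ=DP$, so $Q$ is a polygon. The sets $\Sigma_n$ are the same for $P$ and $Q$, and they do not change when either polygon is translated or reflected. Let $U$ be the open half-circle running counterclockwise from $z$ to $-z$. Let $n_1,\dots,n_k$ be the edge normals of $DP$ in $U$, in counterclockwise order; clearly $k\ge1$.
\smallskip

\emph{Case 1. For some $n=n_i$, one of the faces $F(P,\pm n)$ is a vertex.}
By Lemma~\ref{parallel} the same is true of $Q$. After reflections, we may assume that $F(P,n)$ and $F(Q,n)$ are vertices. By \eqref{diff}, the edges $F(P,-n)$ and $F(Q,-n)$ both have the length of $F(DP,n)$. After a translation they are the same segment $E$. Theorem~\ref{hull} gives
\[
 h(P,u)=h(\Sigma_n,u)-h(-E,u)=h(Q,u)\qquad\text{for }u\in U.
\]
By \eqref{diff} and $DP=DQ$, the support functions of $P$ and $Q$ also agree on $-U$. By continuity they agree everywhere, so $P=Q$.
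\smallskip

\emph{Case 2. All the faces $F(P,\pm n_i)$ are edges.}
By Lemma~\ref{parallel} the same is true of $Q$. The normals $n_1,\dots,n_k$ divide $U$ into open arcs $U_0,\dots,U_k$, in counterclockwise order. For $u\in U_j$, the faces $F(P,u)$ and $F(P,-u)$ are vertices $a_j$ and $b_j$ that do not depend on $u$. Every vertex of $P$ occurs among these. Put
\[
 p_j:=a_j-b_j,\qquad m_j:=a_j+b_j,\qquad y_j:=\sprod{m_j}{z},
\]
and denote by primes the corresponding objects for $Q$. By \eqref{diff}, $p_j=p_j'$, since both are the vertex of $DP$ with outer normals in $U_j$. It remains to compare $m_j$ with $m_j'$.

Let $1\le i\le j\le k$ and $u\in U_j$. The vector $u$ follows $n_i$ by an angle less than $\pi$. So $\sprod{\cdot}{u}$ attains its maximum on $F(P,n_i)=[a_{i-1},a_i]$ at $a_i$, and its minimum on $F(P,-n_i)=[b_{i-1},b_i]$ at $b_i$. Theorem~\ref{hull} gives
\begin{align*}
 h(\Sigma_{n_i},u)&=\max\bigl\{\sprod{a_j-b_i}{u},\,\sprod{a_i-b_j}{u}\bigr\}\\
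 &=\tfrac12\sprod{p_i+p_j}{u}+\tfrac12\bigl|\sprod{m_j-m_i}{u}\bigr|.
\end{align*}
The same formula holds for $Q$. Hence $|\sprod{m_j-m_i}{u}|=|\langle m_j'-m_i',u\rangle|$ on the open arc $U_j$, which forces $m_j'-m_i'=\pm(m_j-m_i)$. In particular
\[
 |y_j'-y_i'|=|y_j-y_i|\qquad\text{for all }1\le i,j\le k.
\]
Two labeled sets of points on a line with the same mutual distances differ by an isometry of the line. Reflecting $Q$ in the origin changes the sign of all $y_j'$, and translating $Q$ adds the same arbitrary constant to each of them. We may therefore assume that $y_j'=y_j$ for $1\le j\le k$.

This equality extends to $j=0$. Indeed $a_0,b_k\in F(P,z)$ and $b_0,a_k\in F(P,-z)$, so $y_0=y_k$, and likewise $y_0'=y_k'$. For $1\le j\le k$, the vector
\[
 (m_j-m_{j-1})-(m_j'-m_{j-1}')
\]
is thus orthogonal to $z$. It is also orthogonal to $n_j$, being a signed sum of edge vectors with normals $\pm n_j$. Since $n_j\ne\pm z$, it vanishes. So $m_j-m_j'$ does not depend on $j$, and after a translation of $Q$ we have $m_j=m_j'$ for all $j$. Together with $p_j=p_j'$, this gives $a_j=a_j'$ and $b_j=b_j'$ for all $j$. Hence $P=Q$.
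\end{proof}

\section{Open questions}\label{open}

Both of the following questions go back to \cite[Section~7]{AB15}.

\begin{enumerate}[(1)]
\item Does Theorem~\ref{main} hold when $P$ is an arbitrary planar convex body? Our argument depends on edges and gives no information on strictly convex bodies.

\item Can the polygon be recovered when $\phi$ is unknown? The proof above uses the knowledge of $\phi$ only to choose $z$ and in Lemma~\ref{parallel}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB09}
G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. \textbf{11} (2009), 1187--1202.

\bibitem{AB15}
G.~Averkov and G.~Bianchi, \emph{Covariograms generated by valuations}, Int. Math. Res. Not. IMRN (2015), 9277--9329. Numbering as in arXiv:1307.1529.

\bibitem{BD}
C.~Benassi and G.~D'Ercole, \emph{An algorithm for reconstructing a convex polygon from its covariogram}, Rend. Istit. Mat. Univ. Trieste \textbf{39} (2007), 457--476.

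\bibitem{B02}
G.~Bianchi, \emph{Determining convex polygons from their covariograms}, Adv. in Appl. Probab. \textbf{34} (2002), 261--266.

\bibitem{B05}
G.~Bianchi, \emph{Matheron's conjecture for the covariogram problem}, J. London Math. Soc. (2) \textbf{71} (2005), 203--220.

\bibitem{B09}
G.~Bianchi, \emph{The cross covariogram of a pair of polygons determines both polygons, with a few exceptions}, Adv. in Appl. Math. \textbf{42} (2009), 519--544. Numbering as in arXiv:0805.1805.

\bibitem{Hadwiger}
H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{LLSY}
Y.~Liu, X.~Lu, Q.~Sun and K.~Yang, \emph{A solution to the covariogram problem in $\real^3$}, preprint, 2026, arXiv:2612.06120.

\bibitem{M77}
P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.

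\bibitem{M90}
P.~McMullen, \emph{Monotone translation invariant valuations on convex bodies}, Arch. Math. (Basel) \textbf{55} (1990), 595--598.

\bibitem{Nagel}
W.~Nagel, \emph{Orientation-dependent chord length distributions characterize convex polygons}, J. Appl. Probab. \textbf{30} (1993), 730--736.

\bibitem{Schmitt}
M.~Schmitt, \emph{On two inverse problems in mathematical morphology}, in: Mathematical Morphology in Image Processing, Dekker, New York, 1993, pp.~151--169.

\bibitem{Schneider}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, Cambridge, 1993.

\end{thebibliography}

\end{document}
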